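# Betweenness centrality in subquadratic time on graphs of bounded width and on minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandes's algorithm computes all betweenness centralities of a sparse graph in quadratic time. No truly subquadratic algorithm was known for bounded treewidth, bounded clique-width or planar graphs, even with constant relative error. For fixed treewidth or clique-width we give a deterministic near-linear algorithm with inverse-polynomial relative error, whose dependence on the width is optimal under SETH. We also give an exact, truly subquadratic algorithm for these graphs. For unweighted graphs excluding a fixed minor, we approximate every value within a factor $1\pm\varepsilon$ in truly subquadratic time. Our starting point is the decomposition of shortest paths across a cut used by Kratsch and Nelles for all-pairs shortest paths.

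## 1. Introduction

Let $G$ be a graph or digraph with $n$ vertices. Write $d(s,t)$ for distance and $\sigma(s,t)$ for the number of shortest $s$–$t$ paths. Let $p_v(s,t)$ be the fraction of these paths that have $v$ as an interior vertex, or $0$ if there is no path. The *betweenness centrality* of $v$ is
$$\mathrm{BC}(v)=\sum_{s,t}p_v(s,t).$$
An *$\varepsilon$-approximation*, for $0<\varepsilon\le 1/2$, gives a number in $(1\pm\varepsilon)\mathrm{BC}(v)$ for **every** vertex $v$. We do not assume that shortest paths are unique.

### Previous results

Brandes [Br] computes all values of an unweighted $m$-edge graph with $O(nm)$ arithmetic operations. Better bounds are known for more restrictive parameters:

- $O(k^2n+m)$ for split-width or modular-width $k$ (Coudert, Ducoffe and Popa [CDP]);
- $O(kn)$ for feedback edge number $k$ (Bentert et al. [BDKNN]).

Sampling gives additive error $\varepsilon n^2$ [RK], which says nothing about small values. Abboud, Grandoni and Vassilevska Williams [AGV] proved conditional hardness results for general graphs.

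Under the Strong Exponential Time Hypothesis (SETH), [CDP] excluded time $2^{o(k)}n^{2-\delta}$ for both diameter and betweenness on graphs of clique-width $k$. For diameter and distance sums, matching $2^{O(k)}n^{1+\delta}$-type bounds are known for treewidth [CK, BHM] and clique-width [Du]. These problems also have subquadratic algorithms on planar graphs [Ca] and minor-free graphs [DHV, LW, KZ].

For betweenness, to my knowledge, no $O(n^{2-\delta})$ algorithm was known on any of these classes. The obstacle is that each of the $n^2$ pairs has its own denominator $\sigma(s,t)$.

### New results

A *width-$k$ instance* is either

- a digraph with positive arc lengths, given with a width-$k$ tree decomposition having $O(n)$ bags, or
- a graph with positive vertex weights, given by a clique-width $k$-expression in NLC form, as in [KN].

Lengths and weights are integers of size $n^{O(1)}$. We assume $1\le k\le n$ and use a word RAM with $\Theta(\log n)$-bit words.

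**Theorem 1.** On width-$k$ instances, an $\varepsilon$-approximation can be computed deterministically in time
$$n\left(2+\frac{\log(n/\varepsilon)}{k}\right)^{O(k)}.$$
For each fixed $\delta>0$ this is at most $2^{O(k)}n(n/\varepsilon)^\delta$. For fixed $k$ and $\varepsilon=n^{-O(1)}$ it is $n\,\mathrm{polylog}\,n$.

**Theorem 2.** For fixed $k$, all values of a width-$k$ instance can be computed exactly with $O(n^{2-\Omega(1/k)})$ operations, counting rational arithmetic at unit cost as in Brandes's bound.

**Theorem 3.** Fix $h$. On unweighted graphs or digraphs with no $K_h$ minor, an $\varepsilon$-approximation can be computed with probability at least $1-1/n$ in time $O(\varepsilon^{-2}n^{2-\Omega(1/h^2)})$.

The next proposition shows that rounding is needed to obtain subquadratic bit complexity, and that the exponential dependence on $k$ is needed too.

**Proposition 4.**

1. Writing all values as fractions can require $\Omega(n^2)$ bits, even on unweighted planar graphs of treewidth 2.
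2. Under SETH, for no $\delta>0$ can a $\frac12$-approximation be computed in time $2^{o(k)}n^{2-\delta}$. This holds for both kinds of width, on unweighted undirected graphs with $n\,\mathrm{polylog}\,n$ edges.

I do not obtain a weighted or exact version of Theorem 3.

### The idea taken from Kratsch and Nelles

Kratsch and Nelles [KN] summarize each side of a cut by distances between a few interface classes. They combine the summaries in a small digraph whose walks alternate between the sides. After a bottom-up and a top-down pass, each distance is a minimum, over the interface, of an inside term plus an outside term.

Alternation decomposes each walk *uniquely*, so the same scheme computes generating polynomials of shortest paths. Betweenness is the gradient of the sum of their logarithms. It remains to sum over all pairs without listing them. Section 3 does this for small interfaces, and Section 4 for the polynomial-size interfaces of minor-free graphs.

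## 2. Common tools

**The cut identity.** Give each vertex $v$ a variable $X_v$. Let $P_{st}$ be the sum, over shortest $s$–$t$ paths, of the product of the variables of their interior vertices. Write $\partial_vF$ for $\partial F/\partial X_v$ evaluated at the all-ones vector $\mathbf 1$. For reachable pairs,
$$P_{st}(\mathbf 1)=\sigma(s,t),\qquad p_v(s,t)=\partial_vP_{st}/\sigma(s,t).$$

We will cut each path at a canonical point $c$ of an interface $K$. The first part has minimum length $\alpha_{sc}$ and polynomial $A_{sc}$. The second has minimum length $\beta_{ct}$ and polynomial $B_{ct}$. Call $c$ *tight* for $(s,t)$ if $\alpha_{sc}+\beta_{ct}$ is finite and minimum over $K$. With $a_{sc}=A_{sc}(\mathbf 1)$ and $b_{ct}=B_{ct}(\mathbf 1)$, our decompositions satisfy
$$P_{st}=\sum_{c\text{ tight}}A_{sc}B_{ct},\qquad \sigma(s,t)=\sum_{c\text{ tight}}a_{sc}b_{ct}.\tag{1}$$

**Monotone circuits.** These use variables, positive constants, sums and binary products. Size is the number of wires.

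Evaluate such a circuit $F$ at $\mathbf 1$. Give a wire into a sum weight 1, and give a wire into a product the value of the other factor. The weight of a path is the product of its wire weights. By the chain rule, $\partial_vF$ is the total weight of the paths from $X_v$ to the output.

One backward pass computes this total for every gate in linear time [BS]. After storing prefix sums, we can also sample a path from $X_v$ with probability proportional to its weight, in $O(\log n)$ time per step.

**Rounding.** We use floating point. Define formal degree to be 1 at variables and constants, the maximum at sums, and the sum at products. Our circuits have size and formal degree $n^{O(1)}$, and constants between $2^{-n^{O(1)}}$ and $2^{n^{O(1)}}$. Exponents therefore need $O(\log n)$ bits.

Suppose each binary operation errs by a factor within $e^{\pm u}$. By induction, a gate of binary depth $i$ and formal degree $f$ errs by a factor within $e^{\pm(i+1)fu}$. The backward pass is subtraction-free, and each path weight is a product of polynomially many gate values. Thus mantissas of $O(\log(n/\eta))$ bits give all values and derivatives with relative error $\eta$.

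## 3. Bounded width

### 3.1 A common network

For each vertex $v$ create nodes $s_v,t_v,v^-,v^+$ and arcs
$$s_v\to v^+,\qquad v^-\to v^+,\qquad v^-\to t_v.$$
The middle arc has label $X_v$. Every other arc has label 1. Unspecified lengths are zero. Call $s_v$ and $t_v$ *terminals*.

For a treewidth instance, replace each arc $uv$ of $G$ by $u^+\to v^-$, with the same length.

An NLC expression is a binary tree whose leaves are the vertices, each with a colour in $[k]$. An internal node $x$ with children $y,z$ has a relation $S_x\subseteq[k]^2$. It joins colour $i$ below $y$ to colour $j$ below $z$ for all $(i,j)\in S_x$, and then recolours by a map $R_x$.

For such an instance, give $v^-\to v^+$ the weight of $v$ as its length. Create nodes $\mathrm{up}(x,i)$ and $\mathrm{down}(x,i)$ for every tree node $x$ and colour $i$, with these arcs:

- $v^+\to\mathrm{up}(v,i)$ and $\mathrm{down}(v,i)\to v^-$, for a leaf $v$ of colour $i$;
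- $\mathrm{up}(y,i)\to\mathrm{up}(x,R_x(i))$ and $\mathrm{down}(x,R_x(i))\to\mathrm{down}(y,i)$, for each child $y$ of $x$;
- $\mathrm{up}(y,i)\to\mathrm{down}(z,j)$ and $\mathrm{up}(z,j)\to\mathrm{down}(y,i)$, for $(i,j)\in S_x$.

A route from $u^+$ to $v^-$ through these nodes must follow the colours of $u$ up to the lowest common ancestor, and those of $v$ down. So there is exactly one route if $uv$ is an edge, and none otherwise.

In both cases, for $u\ne v$, the shortest $s_u$–$t_v$ walks correspond bijectively to shortest $u$–$v$ paths of $G$. Their label products sum to $P_{uv}$. The network has $M=O(k^2n)$ arcs and no cycle of length zero.

The network has a tree decomposition of width $O(k)$ in which the four nodes of each vertex share a bag. In the first case, replace each vertex by its four nodes. In the second, the bag of $x$ holds the up and down nodes of $x$ and of its children, and the bag of a leaf also holds its four nodes.

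A decomposition of width $w$ with $O(n)$ bags can be made binary, of depth $O(\log n)$ and width at most $3w+2$, in time $w^{O(1)}n\log n$ [BH]. Treat the two terminal arcs of each vertex as one item, and every other arc as an item by itself. Assign each item to a bag containing its ends, and hang the items below that bag in a balanced tree.

After pruning and splitting nodes, we have a binary tree of depth $O(\log n)$ whose leaves are the items. Let $E$ be the set of all arcs and $E_x$ the set of arcs below $x$. Let $K_x$ be the set of nodes incident with both $E_x$ and $E\setminus E_x$. Each $K_x$ lies in a bag, so $|K_x|\le\kappa=O(k)$.

### 3.2 The two passes, with counting

The *value* of a set of walks consists of its minimum length and the sum of the label products of its minimum-length walks. The empty set has value $(\infty,0)$.

For a disjoint union, keep the value of smaller length, adding the polynomials on a tie. For an unambiguous concatenation, add the lengths and multiply the polynomials. Lengths do not depend on the variables, so these operations build a monotone circuit.

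For an arc set $F$, let $[F](p,q)$ be the value of the nonempty $p$–$q$ walks in $F$.

**Lemma 5.** Let $F_1,F_2,F_3$ be disjoint arc sets, and put $F_0=\emptyset$. Let $K$ contain every node incident with two of them. Given the tables $[F_j]$ on $K\times K$, we can compute the following with $O(|K|^3)$ operations: for all $p,q\in K$ and $0\le i\le3$, the value of the nonempty $p$–$q$ walks in $F_1\cup F_2\cup F_3$ whose first arc is not in $F_i$.

*Proof.* This is the alternating digraph of [KN]. Its states are $K\times\{0,1,2,3\}$. For $j\notin\{0,i\}$, it has an arc $(p,i)\to(q,j)$ of value $[F_j](p,q)$.

Every network walk splits uniquely into maximal runs within one $F_j$, and the cutting points lie in $K$. Hence the required walks are represented exactly once by the nonempty walks from $(p,i)$ to the states $(q,j)$.

Closed walks have positive length, so a minimum-length walk never repeats an interior state. The Floyd–Warshall recurrence, which allows each new interior state zero times or once, therefore computes these values. ∎

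Let $x$ have children $y,z$. Use Lemma 5 with $K=K_y\cup K_z\supseteq K_x$, adding one terminal at a time when needed.

1. Bottom-up, compute $[E_x]$ on $K_x$, and on $K_x\cup\{\tau\}$ for each terminal $\tau$ below $x$, from $[E_y]$ and $[E_z]$.
2. Top-down, compute $[E\setminus E_y]$ on $K_y$ from $[E\setminus E_x]$ and $[E_z]$, and symmetrically for $z$.

Any required entry that was not stored involves a node not incident with the relevant arc set, so it equals $(\infty,0)$.

Now take an ordered pair of siblings $(y,z)$, a source terminal $s$ below $y$, a sink terminal $t$ below $z$, and $c\in K_y$. Set $(\alpha_{sc},A_{sc})=[E_y](s,c)$. Let $(\beta_{ct},B_{ct})$ be the value of all $c$–$t$ walks whose first arc is outside $E_y$. Lemma 5 computes this from $E_y$, $E_z$ and $E\setminus E_x$. Cutting a walk just before its first arc outside $E_y$ proves (1).

The resulting circuit has size $O(\kappa^3(M+n\log n))$. Each represented walk has $O(\kappa)$ runs of at most $M$ arcs each, so the formal degree is $O(\kappa M)$.

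For the sibling pair $(y,z)$ define
$$\lambda_{sc}=\sum_{t:\ c\text{ tight}}\frac{b_{ct}}{\sigma(s,t)},\qquad \lambda'_{ct}=\sum_{s:\ c\text{ tight}}\frac{a_{sc}}{\sigma(s,t)}.$$
Every ordered pair of distinct vertices is separated at exactly one ordered sibling pair. Applying the product rule to (1) gives
$$\mathrm{BC}(v)=\partial_v\Psi,\qquad \Psi=\sum_{(y,z)}\Big(\sum_{s,c}\lambda_{sc}A_{sc}+\sum_{c,t}\lambda'_{ct}B_{ct}\Big).\tag{2}$$
All terms are nonnegative, so a relative error in the coefficients carries over unchanged. By symmetry, it remains to compute the $\lambda_{sc}$.

### 3.3 Summing the reciprocals

Call the sources *rows* and the sinks *columns*. We use the standard range-searching partition; compare [CK, BHM].

**Lemma 6.** Suppose there are $N$ rows and columns in total, and $e$ conditions of the form $f_i(s)<g_i(t)$ or $f_i(s)\le g_i(t)$. The pairs satisfying all conditions can be partitioned into products $S'\times T'$ with
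$$\sum(|S'|+|T'|)\le N\binom{\lceil\log N\rceil+e+2}{e+1}.$$
The time needed is this bound times $(e+\log N)^{O(1)}$.

*Proof.* Sort for each condition, breaking ties so that the condition says "$s$ precedes $t$". If no conditions remain, output the current product. If at most one object remains, stop.

Otherwise halve the objects in the order of the last condition. Recurse on each half with all conditions. Also recurse on the first-half rows together with the second-half columns, dropping the last condition.

A call containing a given object is determined by a word with at most $\lceil\log N\rceil$ letters "halve" and at most $e$ letters "drop". The binomial coefficient bounds the number of such words. ∎

**Proof of Theorem 1.** Fix a sibling pair and number its interface nodes. Treat the rounded numbers $a_{sc},b_{ct}$ as exact inputs. This changes each summand of $\lambda_{sc}$ by a relative $O(\eta)$, and lets us compare ratios exactly by cross-multiplication.

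*Types.* For a reachable pair $(s,t)$, let $J$ be its set of tight indices. Let $j$ be the first index in $J$ maximizing $a_{sj}b_{jt}$. For $c\in J$ put
$$y_c=\frac{a_{sc}}{a_{sj}}\cdot\frac{b_{ct}}{b_{jt}}\in(0,1].$$
Let $q$ be the least positive integer with $\sum_{c\in J}\lfloor qy_c\rfloor\ge\kappa$. Since $y_j=1$, we have $q\le\kappa$. Put $m_c=\lfloor qy_c\rfloor$ and $m'_c=\lfloor(q-1)y_c\rfloor$.

The *type* of the pair is $(J,j,q,m,m')$. It satisfies
$$\sum m'_c<\kappa\le\sum m_c,\qquad m-m'\in\{0,1\}^J.\tag{3}$$
There are at most $\binom{2\kappa}{\kappa}$ choices of $m'$, so only $2^{O(\kappa)}$ tuples satisfy (3).

Fix such a tuple, and discard the rows and columns having an infinite length at some index of $J$. A remaining pair has this type exactly when:

- $\beta_{ct}-\beta_{jt}=\alpha_{sj}-\alpha_{sc}$ for $c\in J$;
- $\beta_{ct}-\beta_{jt}>\alpha_{sj}-\alpha_{sc}$ for $c\notin J$;
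- each $y_c$, for $c\in J$, lies in the interval prescribed by $m_c$, $m'_c$ and the choice of $j$.

Here minimality of $q$ follows from (3). Each $y_c$ is a row quantity times a column quantity. So these are $O(\kappa)$ conditions as in Lemma 6, and we partition the pairs of this type into products.

*Expansion.* Put $w_c=qy_c/(2\kappa)$ and $\rho=\sum_{c\in J}w_c$. By (3),
$$\kappa\le q\sum y_c\le\sum m_c+\kappa\le3\kappa,$$
so $|1-\rho|\le\frac12$. For $c\in J$, the pair contributes $w_c/\rho$ to $a_{sc}\lambda_{sc}$. With $\ell=\lceil\log(8/\varepsilon)\rceil$, replace this contribution by
$$w_c\sum_{i<\ell}(1-\rho)^i=\frac{w_c}{\rho}\big(1-(1-\rho)^\ell\big).\tag{4}$$
The relative error is at most $\varepsilon/8$.

The left side of (4) expands into at most $\binom{\kappa+\ell}{\kappa}$ monomials in $w$. Each monomial is a function of $s$ times a function of $t$. On a product $S'\times T'$, sum each column function over $T'$ once, and reuse that sum for every row. This takes $(|S'|+|T'|)\binom{\kappa+\ell}{\kappa}(\kappa+\ell)^{O(1)}$ operations.

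*Precision.* The expansion has terms of both signs. Their absolute values sum to at most
$$w_c\sum_{i<\ell}(1+\rho)^i\le(5/2)^\ell\,\frac{w_c}{\rho}.$$
Cancellation therefore costs only $O(\ell)$ bits. The total number of operations is $2^{O(k+\log(n/\varepsilon))}$, so mantissas of $O(k+\log(n/\varepsilon))$ bits keep the overall relative error below $\varepsilon$.

*Time.* The sibling pairs have $O(n\log n)$ rows and columns in total. The running time is
$$n\,2^{O(k)}\binom{\lceil\log n\rceil+O(k)}{O(k)}\binom{\kappa+\ell}{\kappa}\log^{O(1)}(n/\varepsilon).$$
The inequalities $\binom{a+b}{b}\le(3+3a/b)^b$ and $(1+a/k)^k\ge a$ give the first bound of the theorem. The second follows from $C\log(2+u)\le\delta u+O_{C,\delta}(1)$ for $u\ge0$. ∎

### 3.4 Exact computation

We use Coppersmith's theorem [Co]: an $N\times N^{0.17}$ matrix and an $N^{0.17}\times N$ matrix can be multiplied with $N^{2+o(1)}$ arithmetic operations. Using it to evaluate polynomials in batches follows Williams's polynomial method.

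**Proof of Theorem 2.** Apply Lemma 6 with only $J$ as the type. Over all sibling pairs, the products satisfy $\sum|S'||T'|\le n^2$ and $\sum(|S'|+|T'|)=\tilde O(n)$.

Cut both sides of each product into blocks of size $m=\lceil\sqrt n\rceil$. Handle pairs involving an incomplete block directly, at total cost $\tilde O(n^{3/2})$.

For two full blocks, split the columns into groups of size at most $g=\lfloor m^{1/(10\kappa)}\rfloor-1$. For a group $U$, let
$$f_U(Z)=\prod_{t\in U}\sum_{c\in J}b_{ct}Z_c.$$
The contribution of $U$ to $\lambda_{sc}$ is $(\partial f_U/\partial Z_c)/f_U$, evaluated at $Z=(a_{sc})_{c\in J}$.

All these polynomials use a common set of at most $(g+1)^\kappa\le m^{0.1}$ monomials. Expanding them costs $O(m^{1.1})$. Evaluating them at all $m$ rows takes at most $\kappa+1$ products of an $m\times m^{0.1}$ matrix with an $m^{0.1}\times\lceil m/g\rceil$ matrix.

Split the rows into $g$ parts and use Coppersmith's theorem with $N=\lceil m/g\rceil\ge m^{0.9}$. The cost per pair of blocks is $m^{2+o(1)}/g$. The total is $n^{2-1/(20\kappa)+o(1)}$, and (2) finishes the computation. ∎

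## 4. Excluded minors

Fix $h\ge3$, and let $G$ be unweighted and $K_h$-minor-free. Then $G$ has $O(n)$ arcs. We may assume that $n$ is large and that there are no isolated vertices. We may also assume $\varepsilon\ge1/n$, since otherwise Brandes's algorithm in floating point is fast enough.

Put $D=\lceil n^{\gamma/h^2}\rceil$, for a small absolute constant $\gamma>0$. Split $\mathrm{BC}=\mathrm{BC}_{\rm near}+\mathrm{BC}_{\rm far}$, where a pair is *near* if $d(s,t)<D$.

### 4.1 Far pairs

We use the linear scaling of Geisberger, Sanders and Schultes [GSS]. For $v$ reachable from $s$, define
$$g_s(v)=d(s,v)\sum_{t:\ D\le d(s,t)<\infty}\frac{p_v(s,t)}{d(s,t)},$$
and put $g_s(v)=0$ otherwise. Whenever $p_v(s,t)>0$, we have $d(s,v)+d(v,t)=d(s,t)$. Hence $\mathrm{BC}_{\rm far}(v)$ equals $\sum_sg_s(v)$ plus the same sum in the reversed graph.

**Lemma 7.** $g_s(v)\le \mathrm{BC}(v)/D$.

*Proof.* Choose a shortest $s$–$t$ path uniformly at random. If $v$ is interior, exactly $d(s,v)$ vertices precede it. Conditioned on visiting $u$, the suffix from $u$ is a uniform shortest $u$–$t$ path. Therefore
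$$d(s,v)\,p_v(s,t)=\sum_u\Pr[v\text{ is interior and }u\text{ precedes }v]\le\sum_up_v(u,t).$$
Divide by $d(s,t)\ge D$ and sum over $t$. ∎

For one source $s$, breadth-first search gives a circuit of size $O(n)$ for all the $P_{st}$. Differentiating $\sum_{t\text{ far}}P_{st}/(\sigma(s,t)d(s,t))$ then gives all $g_s(v)$.

For a uniformly random $s$, the variable $ng_s(v)$ lies in $[0,n\mathrm{BC}(v)/D]$ and has mean $\sum_sg_s(v)\le\mathrm{BC}(v)$. By Chernoff's bound, $O(n\log n/(D\varepsilon^2))$ sampled sources in each direction estimate every $\mathrm{BC}_{\rm far}(v)$ within $\varepsilon\mathrm{BC}(v)/3$, with high probability. The time is $\tilde O(n^2/(D\varepsilon^2))$.

### 4.2 Path counts have bounded shattering dimension

Let $\theta_c$, for $c\in I$, be integers. A set $W$ of integer vectors *shatters* $(I,\theta)$ if, for every $I'\subseteq I$, some $x\in W$ has $x_c>\theta_c$ on $I'$ and $x_c<\theta_c$ on $I\setminus I'$.

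Let $\xi$ be the least power of two with $\xi\ge4h^2$, and let $L=2D\lceil\log n\rceil$. Define the *profile* $x(s)$ of a vertex $s$ by
$$x_c(s)=\begin{cases}(D-d(s,c))L+\lfloor\log_\xi\sigma(s,c)\rfloor&\text{if }d(s,c)<D,\\0&\text{otherwise.}\end{cases}$$
In the first case $1\le\sigma(s,c)<n^D$. So the entries lie in $\{0,\dots,R\}$ with $R=O(D^2\log n)$. Different values of $\min(D,d(s,c))$ give entries at least $L/2$ apart. We also have:

> **(∗)** If $x_c(s)\ge x_c(s')+2$, then $d(s,c)$ is finite and at most $d(s',c)$. If the two distances are equal, then $\sigma(s,c)\ge3h^2\sigma(s',c)$.

The slack between $3h^2$ and $\xi$ lets us compute profiles from rounded counts.

Balls in minor-free graphs have bounded VC-dimension [CEV, LW]. The next lemma is an analogue for numbers of shortest paths. It uses the Lindström–Gessel–Viennot exchange of tails, followed by the subdivided-clique argument found, for example, in [KL].

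**Lemma 8.** The profiles shatter no $(I,\theta)$ with $|I|\ge h^2$.

*Proof.* Subsets of shattered sets are shattered, so suppose $|I|=h^2$. Let $H$ be $K_h$ with every edge subdivided twice. It has $h^2$ vertices, which we identify with $I$.

For each edge $e$ of $H$, choose a vertex $s_e$ whose profile is above the thresholds at the two ends of $e$ and below them on the rest of $I$. For each end $c$ of $e$, independently choose a uniform shortest $s_e$–$c$ path $Q_{e,c}$.

Let $e,f$ be disjoint edges, with $c\in e$ and $c'\in f$. Then $x_c(s_e)\ge x_c(s_f)+2$ and $x_{c'}(s_f)\ge x_{c'}(s_e)+2$.

Suppose $Q=Q_{e,c}$ meets $Q'=Q_{f,c'}$. Exchange their tails at the first vertex $z$ of $Q$ that lies on $Q'$. This gives walks from $s_e$ to $c'$ and from $s_f$ to $c$. By (∗), their total length is
$$d(s_e,c)+d(s_f,c')\le d(s_f,c)+d(s_e,c').$$
So both new walks are shortest paths, and both distance inequalities from (∗) are equalities.

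The exchange is injective. Indeed, the vertices of $Q$ before $z$ lie neither on $Q'$ nor later on $Q$, so $z$ is also the first vertex of the first new path that lies on the second. Hence, by (∗),
$$\Pr[Q\text{ meets }Q']\le\frac{\sigma(s_f,c)\,\sigma(s_e,c')}{\sigma(s_e,c)\,\sigma(s_f,c')}\le\frac1{9h^4}$$
whenever this probability is positive.

There are fewer than $3h^2$ paths. By a union bound, we can choose them so that paths belonging to disjoint edges never meet. Let $W_e$ be the union of the two paths of $e$. It is connected in the underlying graph and contains both ends of $e$.

For a vertex $i$ of $K_h$, let $V_i$ be the union of the $W_e$ over the edges $e$ of $H$ at $i$. These sets are connected and pairwise disjoint. If $e$ is the middle edge between $i$ and $j$, then $W_e$ meets $V_i$ and $V_j$. It meets no other $V_l$ and no other middle set. Taking a $V_i$–$V_j$ path in each middle set gives a $K_h$ minor, a contradiction. ∎

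### 4.3 Clustering the profiles

Put $\Lambda=2\lceil\log\log n\rceil$. The packing argument below follows [ABCH, RV], and the search tree follows Indyk [In].

**Lemma 9.** Suppose we are given at most $n$ vectors in $\{0,\dots,R\}^\kappa$ that shatter no set of $h^2$ coordinates. Put $Z=(\kappa(R+1)+1)^{h^2}$. In time $O(n(\kappa+1)R)+Z^{O(1)}$ we can choose at most $Z^2$ of them as centres, and assign every vector to a centre within $\ell_\infty$-distance $5\Lambda^2$.

*Proof.* **Splitting.** Consider a multiset of at most $n$ integers whose maximum exceeds its minimum by more than $\Lambda$. For an integer $\theta$, let $a$ and $b$ be the fractions strictly below and strictly above $\theta$. We claim that some $\theta$ strictly between the extremes satisfies $\sqrt a+b\ge1$ or $a+\sqrt b\ge1$.

Otherwise the distribution function satisfies $F(\theta)>\sqrt{F(\theta-1)}$ at every such $\theta$. Since $F\ge1/n$ at the minimum, more than half of the values lie within $\Lambda/2$ of the minimum. Symmetrically, more than half lie within $\Lambda/2$ of the maximum. This is impossible.

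Either inequality implies both
$$\sqrt a+\sqrt b\ge1\quad\text{and}\quad(1-a)^2+(1-b)^2\le1.\tag{5}$$

**Packing.** Let $W$ be a nonempty set of input vectors with pairwise distances greater than $\Lambda$. Let $\tau(W)\le Z$ be the number of pairs $(I,\theta)$ it shatters, including the empty one. We show $\tau(W)\ge\sqrt{|W|}$ by induction. This is clear for $|W|=1$.

Otherwise some coordinate $c$ has spread greater than $\Lambda$. Split it at a threshold $\theta_c$ as above, and let $W^-$ and $W^+$ be the vectors strictly below and strictly above $\theta_c$.

A pair shattered by both $W^-$ and $W^+$ cannot use $c$, since its threshold there would be both below and above $\theta_c$. Adding $(c,\theta_c)$ to it gives a pair shattered by $W$ and by neither part. Thus
$$\tau(W)\ge\tau(W^-)+\tau(W^+)\ge\sqrt{|W|}$$
by (5). In particular, $|W|\le Z^2$.

**Searching.** For a set $W$ of centres, build a tree using the coarse vectors $\lfloor w/(2\Lambda)\rfloor$. Stop when every coarse coordinate has spread at most $\Lambda$. Otherwise split a coordinate $c$ at $\theta$ as above. The left child receives the coarse values $\le\theta$, and the right child those $\ge\theta$.

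By (5) and induction, there are at most $|W|^2$ leaves. Each step reduces the spread of a coordinate, so the depth is at most $\kappa R$.

A query $x$ goes left if $x_c<(2\theta+1)\Lambda$, and right otherwise. Every centre within $\Lambda$ of $x$ survives each step. If such a centre exists, all centres in the final leaf are within $\Lambda+2\Lambda(\Lambda+1)\le5\Lambda^2$ of $x$.

Now process the vectors in order, making the first one a centre. For each later vector, test one centre of its leaf. If that centre is within $5\Lambda^2$, assign the vector to it. Otherwise make the vector a new centre and rebuild the tree. The centres stay more than $\Lambda$ apart, so there are at most $Z^2$ rebuilds. ∎

### 4.4 Near pairs

We use an *$r$-division*: a partition of the edges into $O(n/r)$ pieces, each with $O(r)$ edges and $O(\sqrt r)$ boundary vertices. A boundary vertex is one shared with another piece. For fixed $h$, such a division can be found in time $\tilde O(n^{3/2})$ [Fr, AST]; see also [KZ, §1.1].

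Take $r=D^6$. Assign each vertex to one *home* piece containing it.

From each of the $O(n/D^3)$ boundary vertices $c$, run a backward breadth-first search to depth less than $D$. This gives $\alpha_{sc}=d(s,c)$ and a circuit for $A_{sc}=P_{sc}$, for all near pairs $(s,c)$. Indeed, $P_{sc}=1$ if $d(s,c)\le1$. Otherwise $P_{sc}=\sum_uX_uP_{uc}$, summed over the out-neighbours $u$ of $s$ that are one step closer to $c$. The total size is $O(n^2/D^3)$ and the depth is $O(D)$.

**Classes.** Fix a piece $\Pi$ with boundary $K$. Apply Lemma 9 to the profiles, restricted to $K$, of the vertices outside $\Pi$. This partitions those vertices into classes $C$ with centres $s_C$. Put $K_C=K$.

Each vertex $s$ of $\Pi$ forms a further class $C=\{s\}$, with $s_C=s$ and $K_C=K\cup\{s\}$. Here $\alpha_{ss}=0$ and $A_{ss}=1$.

Let $s\in C$, and let $t$ have home $\Pi$. Every $s$–$t$ path meets $K_C$, and after its last vertex $c\in K_C$ it uses only arcs of $\Pi$.

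Let $\beta_{ct}$ be the minimum length of a $c$–$t$ path in $\Pi$ that meets $K_C$ only at $c$, allowing the trivial path. Let $B_{ct}$ be the interior-vertex polynomial of these minimum paths, multiplied by $X_c$ if $c\notin\{s,t\}$. This depends on $s$ only through $C$. Cutting at $c$ proves (1) for near pairs. For each $(C,c)$, one search in $\Pi$ builds all $B_{ct}$ with $\beta_{ct}<D$, in size $O(r)$ and depth $O(D)$.

Since $5\Lambda^2<L/2$, the vertices $s$ and $s_C$ have the same distances to $K_C$ after truncation at $D$. Where these distances are below $D$, their path counts agree within a factor
$$\Gamma=\xi^{5\Lambda^2+2}=n^{o(1)}.$$
Therefore $(s,t)$ is near exactly when $(s_C,t)$ is near. In that case the two pairs have the same tight indices, and (1) gives
$$\Gamma^{-1}\le\frac{\sigma(s,t)}{\sigma(s_C,t)}\le\Gamma.\tag{6}$$

**A coarse estimate.** Let $T(C,c)$ be the set of vertices $t$ with home $\Pi$ such that $(s_C,t)$ is near and $c$ is tight for it. Omitting terms with $T(C,c)=\emptyset$, form the circuit
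$$\Phi=\sum_{\Pi}\sum_C\sum_{c\in K_C}\Big(\sum_{s\in C}A_{sc}\Big)\Big(\sum_{t\in T(C,c)}\frac{B_{ct}}{\sigma(s_C,t)}\Big).\tag{7}$$
It has depth $O(D)$ and size $O(n^2/D^3)+n(D\log n)^{O(h^2)}$. By (1),
$$\partial_v\Phi=\sum_{(s,t)\text{ near}}p_v(s,t)\frac{\sigma(s,t)}{\sigma(s_C,t)},$$
where $C$ is the class of $s$ for the home piece of $t$. By (6), this is within a factor $\Gamma$ of $\mathrm{BC}_{\rm near}(v)$. In particular, one is zero exactly when the other is.

**Removing the factor $\Gamma$.** Suppose $\partial_v\Phi>0$. Sample a circuit path from $X_v$ to the output, as in Section 2. It enters one of the displayed products in (7) through a summand of one factor. Choose a summand of the other factor with probability proportional to its value.

This selects a triple $(s,c,t)$ with probability
$$\frac{b_{ct}\,\partial_vA_{sc}+a_{sc}\,\partial_vB_{ct}}{\sigma(s_C,t)\,\partial_v\Phi}.$$
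Summing over tight $c$ shows that the near pair $(s,t)$ is selected with probability
$$\frac{p_v(s,t)\,\sigma(s,t)}{\sigma(s_C,t)\,\partial_v\Phi}.$$

Compute $\sigma(s,t)$ from (1) in $O(D^3)$ time, and return
$$Y=\partial_v\Phi\cdot\frac{\sigma(s_C,t)}{\sigma(s,t)}.$$
Then $\mathbb E Y=\mathrm{BC}_{\rm near}(v)$, and (6) gives $0\le Y\le\Gamma^2\,\mathbb EY$. The average of $O(\Gamma^2\varepsilon^{-2}\log n)$ independent samples has relative error at most $\varepsilon/3$, with high probability.

**Proof of Theorem 3.** Add the near and far estimates, and take a union bound over the vertices. With $O(\log n)$-bit mantissas, rounding changes all values and sampling probabilities by an arbitrarily small inverse-polynomial relative error. This does not affect the guarantees. The costs are:

| Step | Time |
|---|---|
| Far pairs | $\tilde O(n^2/(D\varepsilon^2))$ |
| Division | $\tilde O(n^{3/2})$ |
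| Clustering, over all $O(n/D^6)$ pieces | $\tilde O(n^2/D)+n(D\log n)^{O(h^2)}$ |
| Building and differentiating $\Phi$ | $\tilde O(n^2/D^3)+n(D\log n)^{O(h^2)}$ |
| Sampling for all vertices | $n^{1+o(1)}D^3/\varepsilon^2$ |

For small enough $\gamma$, the total is $\tilde O(\varepsilon^{-2}n^{2-\gamma/h^2})$. ∎

## 5. Proof of Proposition 4

**Part 1.** Arrange independent sets $L_0,\dots,L_{4m-1}$ in a cycle, and completely join consecutive ones. Let $|L_i|=2$ if $i$ is odd and $i>2m$. Otherwise let $L_i=\{v_i\}$. This graph has $5m$ vertices, is planar, and has treewidth 2.

For $0<j<2m$, pairs that are not in opposite layers contribute integers to $\mathrm{BC}(v_j)$. For $0\le i<2m$, the opposite layers $L_i,L_{i+2m}$ give $c_i\in\{2,4\}$ ordered pairs. The fraction of their shortest paths that use $L_{i+1}$ is
$$q_i=\frac{2^{\lfloor i/2\rfloor}}{2^{\lfloor i/2\rfloor}+2^{m-\lceil i/2\rceil}}=\frac1{1+2^{m-i}}.$$
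These pairs contribute $c_iq_i$ to $v_j$ if $i<j$, nothing if $i=j$, and $c_i(1-q_i)$ if $i>j$. Thus, for $1\le j\le m/2$,
$$\mathrm{BC}(v_{j+1})-\mathrm{BC}(v_j)\equiv c_jq_j+c_{j+1}q_{j+1}\pmod 1.$$
The right side is positive and $O(2^{-m/2})$. So the product of the two denominators is $\Omega(2^{m/2})$. Hence $\Omega(m)$ values each need $\Omega(m)$ bits.

**Part 2.** We reduce from Orthogonal Vectors, as in [AGV, CDP]. The input is two sets $\mathcal A,\mathcal B$ of $N$ vectors in $\{0,1\}^d$. SETH implies that, for every $\delta>0$, there is a constant $C$ such that detecting an orthogonal pair with $d=C\log N$ is impossible in time $O(N^{2-\delta})$ [Wi].

Create *hubs* $x,y,y'$ and $c_i,c'_i$ for $i\le d$, with edges $yy'$ and $c_ic_i'$. Put $\mu=(2d+5)^2$.

- For each $a\in\mathcal A$, create $4\mu$ vertices. Join each to $x$ and to all $c_i$ with $a_i=1$.
- For each $b\in\mathcal B$, create a path $u_bv_bw_b$. Join $u_b$ to $x$ and $y'$. Join $w_b$ to $y$ and to all $c'_i$ with $b_i=1$.

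If $a$ and $b$ are orthogonal, the unique shortest path from each copy of $a$ to $w_b$ is $a,x,u_b,v_b,w_b$. So $\mathrm{BC}(v_b)\ge4\mu$.

Suppose there is no orthogonal pair. Then every non-hub outside $\{u_b,v_b,w_b\}$ is at distance 2 or 3 from both $u_b$ and $w_b$. An endpoint of a shortest path with $v_b$ in its interior must have distances to $u_b$ and $w_b$ differing by exactly 2. Only the $2d+3$ hubs and $u_b,w_b$ can qualify. So $\mathrm{BC}(v_b)\le\mu$ for every $b$.

A $\frac12$-approximation distinguishes the two cases. The graph has $O(Nd^2)$ vertices and $O(Nd^3)$ edges. Deleting the hubs leaves components with at most three vertices. Putting all hubs in every bag, or giving each hub its own colour, gives either kind of decomposition with width $O(d)$. Since $2^{o(d)}=N^{o(1)}$, the lower bound follows. ∎
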